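\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\DNE}{\mathbf{DNE}}
\newcommand{\FAN}{\mathbf{FAN}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\LL}{\mathcal L_2}
\newcommand{\BID}{\mathbf{BI}_{\mathrm D}(\LL)}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\mbox{-}\mathbf{AC}}
\newcommand{\SDC}{\Sigma^1_1\mbox{-}\mathbf{DC}}
\newcommand{\TT}{\mathbf T}
\newcommand{\VV}{\mathbf V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dn}{\mathrel{\downarrow}}
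\newcommand{\un}{\underline}
\newcommand{\fn}{\mathrm{fn}}

\begin{document}

\title{Constructive Zermelo-Fraenkel set theory and\\ omniscience principles for Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rathjen showed that the limited principle of omniscience, $\LPO$, and relativized dependent choice, $\RDC$, can be added to $\CZF$ without raising its strength. $\LPO$ amounts to double negation elimination for decidable formulae preceded by number quantifiers. We determine exactly how far his theorem extends when quantifiers over Baire space are admitted too: each quantifier prefix either yields full second order arithmetic or adds no strength. All prefixes of the second kind can be added at once, together with $\RDC$, the fan theorem for arbitrary formulae, and decidable bar induction for second order formulae. The resulting theory still has the strength of $\CZF$. Its $\Pi^1_2$ theorems are precisely those of the classical theory of bar induction. They include arithmetical transfinite recursion, which is not provable in $\CZF+\RDC+\LPO$.
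\\[1ex]
Keywords: Constructive set theory, omniscience principles, fan theorem, realizability, proof-theoretic strength\\
MSC2020: 03F50; 03F25; 03F35; 03E70
\end{abstract}

\section{Introduction}

Constructive Zermelo-Fraenkel set theory, $\CZF$, grew out of Myhill's search for a set-theoretic framework for Bishop's mathematics. It owes its present form to Aczel, who interpreted it in Martin-L\"of type theory (see \cite{aczel78,AR}). The theory is proof-theoretically weak but very sensitive to classical logic: with excluded middle it becomes $\mathbf{ZF}$. Rathjen \cite{R14} proved that it nevertheless tolerates the limited principle of omniscience. The theory $\CZF+\RDC+\LPO$, where $\RDC$ is relativized dependent choice, has the same strength and the same $\Pi^0_2$ theorems as $\CZF$.

Classical reasoning about number quantifiers thus comes for free. Here we ask how much classical reasoning about function quantifiers does. Let $n,m,s,t$ range over $\omega$ and $f,g,h$ over Baire space $\omega^\omega$. Every number codes a finite sequence, $\bar fn$ codes $\langle f(0),\ldots,f(n-1)\rangle$, and $s*n$ is $s$ extended by $n$.

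\begin{definition}{\em
$\LPO$ says that every $f\in2^\omega$ takes the value $1$ or is constantly $0$.

A {\em prefix} $Q$ is a finite string of quantifiers over $\omega$ and $\omega^\omega$, binding distinct variables $\vec x$. The following schemes are taken for all set-theoretic formulae $\varphi$, with parameters.
\begin{align*}
\DNE(Q):\quad&\forall\vec x\,(\varphi\vee\neg\varphi)\to(\neg\neg Q\varphi\to Q\varphi),\\
\FAN:\quad&(\forall f\in2^\omega)\exists n\,\varphi(\bar fn)\to\exists m(\forall f\in2^\omega)(\exists n\le m)\varphi(\bar fn).
\end{align*}
$\BID$ is decidable bar induction for formulae $F$ of second order arithmetic, with number and function parameters:
$$\forall f\exists n\,g(\bar fn)=0\;\wedge\;\forall s[g(s)=0\to F(s)]\;\wedge\;\forall s[\forall nF(s*n)\to F(s)]\;\to\;F(\langle\rangle).$$
A prefix is {\em wild} if, after its initial block of universal quantifiers is deleted, it still contains both a universal and an existential function quantifier. Otherwise it is {\em tame}. Finally,
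$$\TT:=\CZF+\RDC+\LPO+\DNE(\exists f)+\DNE(\exists n\forall f)+\FAN+\BID.$$
}\end{definition}

Over $\CZF$, $\LPO$ is equivalent to $\DNE(\exists n\forall m)$, and it implies $\DNE(Q)$ for every $Q$ without function quantifiers. $\DNE(\exists f)$ is Markov's principle for Baire space. $\DNE(\exists n\forall f)$ implies the lesser limited principle of omniscience for Baire space: if two detachable subsets of $\omega^\omega$ are not both inhabited, then one of them is empty.

Our main result is that {\em $\TT$ has the same strength and the same $\Pi^0_2$ theorems as $\CZF$}. Moreover, $\TT$ has exactly the same $\Pi^1_2$ theorems as the classical theory of bar induction, $\BI$, and the negative translation embeds $\BI$ faithfully in $\TT$ (Theorem \ref{main}). As regards prefixes this is best possible: $\TT$ proves $\DNE(Q)$ for every tame $Q$, whereas for every wild $Q$ the theory $\CZF+\DNE(Q)$ contains full classical second order arithmetic (Theorem \ref{dich}). The extension of \cite{R14} is proper. None of $\DNE(\exists n\forall f)$, $\FAN$, $\BID$ and arithmetical transfinite recursion is provable in $\CZF+\RDC+\LPO$ (Theorem \ref{proper}).

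From \cite{R14} we take the background theory $\BI$, the idea of computing inside a countable coded $\omega$-model, and the shape of the realizability clauses, which goes back to \cite{aczel78}. The realizers in \cite{R14} are indices for recursion in a type-2 object. Ours are all the functions of the $\omega$-model, acting as {\em many-valued} $\Sigma^1_1$ operations. Consequently the Baire space of the realizability universe is that of the $\omega$-model, which can be made to satisfy any given theorem of $\BI$.

Several ingredients have precedents. Wang used single-valued $\Sigma^1_1$ functions on numbers to analyse Weaver's semi-intuitionistic third order arithmetic \cite{W25}, and adapted the model of \cite{R14} to $\CZF+V=L$ \cite{W26}. Many-valued witnesses occur in Lifschitz realizability (cf.\ \cite{RS}). Many-valued application is studied by Cohen, Abreu Faro and Tate \cite{CAT}, who show that it can refute countable choice. The Borel topos of Helfer, Lutz and Shinko \cite{HLS} is a related, impredicative, semantics built on analytic sets. That the fan theorem adds no strength to $\CZF$ was shown in \cite{R05}, using a model of continuous choice, in which $\LPO$ fails. In classical higher order arithmetic, Heine-Borel compactness and $\Pi^1_1$ number choice have been tied to $\ATR$ by Normann and Sanders \cite{NS} and by Sanders and Taranovsky \cite{ST}. Further debts are noted where they occur.

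\section{The background theory}

We formulate the language $\LL$ of second order arithmetic with function variables. Its atomic formulae are equations between number terms, which are built with symbols for primitive recursive functions and the constructs $f(t)$ and $\bar ft$. This is a definitional variant of the language of \cite{SOSA}, in which arithmetical comprehension takes the form of arithmetical unique choice. $\LL$ is read in set theory in the obvious way. A $\Sigma^1_1$ formula is one of the form $\exists fB$ with $B$ arithmetical. We put $f^{[n]}(m):=f(\langle n,m\rangle)$.

$\BI$ is the classical theory $\ACA$ together with transfinite induction, for all $\LL$ formulae, along every well-founded arithmetical relation. A {\em countable coded $\omega$-model} is a function $\MM$, viewed as the structure whose functions are the $\MM^{[n]}$. For a fixed formula $F$, the statement $\MM\models F$ is arithmetical in $\MM$. We use the following known facts.

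\begin{theorem}\label{facts}
\begin{itemize}
\item[(i)] $\BI$ and $\CZF$ have the same proof-theoretic strength and the same $\Pi^0_2$ theorems.
\item[(ii)] For each formula $F(\vec f\,)$, $\BI$ proves that if $F(\vec f\,)$ holds, then it holds in a countable coded $\omega$-model of $\ACA$ containing $\vec f$.
\item[(iii)] $\BI$ proves full induction, $\SAC$, $\SDC$ and $\ATR$. In particular it proves that of any two well-orders one is isomorphic to an initial segment of the other.
\item[(iv)] In $\BI$, every positive arithmetical operator, with parameters, has a definable class as least fixed point, with induction for all $\LL$ formulae.
\end{itemize}
\end{theorem}
\prf For (i) and (iv) see \cite[Theorem 2.2 and Lemma 3.2]{R14}. For (ii) see \cite[Lemma VIII.5.2]{SOSA}, and for (iii) see \cite[\S\S V.6, VII.2, VIII.5]{SOSA}. \qed

Let $\theta_0$ be a single sentence axiomatizing $\ACA+\SAC+\SDC$. The next two lemmas are standard.

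\begin{lemma}\label{bid} Classically, $\BI$ is equivalent to $\ACA+\BID$.
\end{lemma}
\prf Under the hypotheses of $\BID$, the sequences having no initial segment $t$ with $g(t)=0$ form a well-founded tree, and induction on this tree gives $F(\langle\rangle)$. Conversely, let $\prec$ be well-founded and $H$ progressive along $\prec$. Let $g(s)=0$ iff $s$ is not $\prec$-descending, and apply $\BID$ to the formula ``$H(n)$ holds whenever $s*n$ is $\prec$-descending''. \qed

\begin{lemma}\label{min} $\BI$ proves the following sentence $\theta_1$. If some member of a sequence $(L_n)$ of linear orders is a well-order, then some $L_n$ embeds into every well-ordered $L_m$.
\end{lemma}
\prf Obtain $W$ by adding a top element to a well-ordered member of the sequence. By transfinite induction there is a least $x\in W$ such that some $L_n$ embeds into $W_{<x}$. A well-ordered $L_m$ cannot be isomorphic to $W_{<y}$ with $y<x$. So $W_{<x}$, and hence $L_n$, embeds into $L_m$. \qed

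\section{Many-valued recursion in an $\omega$-model}

Until the end of Section 6 we argue in $\BI$, with a fixed countable coded $\omega$-model $\MM\models\theta_0$. Let $A$ be the collection of functions of $\MM$. We represent each by its least index, so quantifiers over $A$ are number quantifiers. Numbers are identified with constant functions. Interleaving gives a bijective pairing $(a,b)$ on $A$, with projections $c_0,c_1$. We put $(a,b,c):=(a,(b,c))$, and so on.

\begin{definition}{\em
An {\em operation} is a relation $R(\vec a,b)$ on $A$ which is $\Sigma^1_1$-definable in $\MM$, with parameters. We write $R(\vec a)$ for $\{b\mid R(\vec a,b)\}$. For any class $X\subseteq A$, not necessarily definable in $\MM$, put
$$R(\vec a)\dn X\quad:\Leftrightarrow\quad\emptyset\ne R(\vec a)\subseteq X.$$
{\em Application} is the operation
$$b\in e\cdot a\quad:\Leftrightarrow\quad\MM\models\exists h\forall n\;e(\langle\bar an,\bar bn,\bar hn\rangle)=0.$$
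}\end{definition}

Since $\MM\models\SAC$, operations are closed under $\wedge$, $\vee$, number quantifiers and existential quantifiers over $A$. They include pairing and the projections, and may be defined by arithmetical case distinctions.

We describe operations by instructions. ``Pick $z\in R(a)$ and return an element of $S(a,z)$'' denotes the operation $P(a):=\bigcup_{z\in R(a)}S(a,z)$. A variable keeps its value once it has been picked. If $R(a)\dn X$, and $S(a,z)\dn Y$ for all $z\in X$, then $P(a)\dn Y$. This will be used without mention. To say that we can {\em compute} an element of $X_p$ from $p$ means that a single operation $R$ satisfies $R(p)\dn X_p$ for all $p$ under consideration.

\begin{lemma}\label{rec} Let $R(p,a,b)$ be an operation.
\begin{itemize}
\item[(i)] There is a total single-valued operation $p\mapsto\Lambda a.R(p,a)$ such that $(\Lambda a.R(p,a))\cdot c=R(p,c)$ for all $p,c$.
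\item[(ii)] There is $e\in A$ such that $e\cdot a=R(e,a)$ for all $a$.
\end{itemize}
\end{lemma}
\prf (i): We may absorb the parameters of $R$ into $p$. By Kleene's normal form, $R(p,a,b)$ is equivalent in $\MM$ to $\exists h\forall nD(\bar pn,\bar an,\bar bn,\bar hn)$ with $D$ primitive recursive. Take the $0$-$1$ function which vanishes at $\langle s,t,u\rangle$ iff $D(\bar p(\mathrm{lh}\,s),s,t,u)$.

(ii): Put $J(x):=\Lambda a.\,x\cdot(x,a)$. By (i) there is $d$ with $d\cdot(x,a)=R(J(x),a)$ for all $x,a$. Let $e:=J(d)$. \qed

The next lemma is the reason why dependent choice survives the passage to many-valued operations. It is essential that $X_n$ and $X$ may be arbitrary classes.

\begin{lemma}\label{choice} For every operation $R$ there are operations $R'$ and $R''$ with the following properties.
\begin{itemize}
\item[(i)] If $R(p,n)\dn X_n$ for all $n$, then $R'(p)\dn\{c\mid\forall n\;c^{[n]}\in X_n\}$.
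\item[(ii)] If $a\in X$, and $R(p,x)\dn X$ for all $x\in X$, then
$$R''(p,a)\dn\{c\mid c^{[0]}=a\wedge\forall n\,(c^{[n]}\in X\wedge c^{[n+1]}\in R(p,c^{[n]}))\}.$$
\end{itemize}
\end{lemma}
\prf (i): Let $R'(p):=\{c\mid\forall n\;c^{[n]}\in R(p,n)\}$. This is nonempty by $\SAC$ in $\MM$.

(ii): Let $R''(p,a):=\{c\mid c^{[0]}=a\wedge\forall n\;c^{[n+1]}\in R(p,c^{[n]})\}$. By induction, every finite or infinite $R$-chain starting at $a$ stays in $X$. It remains to find an infinite chain in $\MM$. Write $y\in R(p,x)$ as $\exists wB(x,y,w)$ with $B$ arithmetical. Call $(n,c,w)$ a {\em run} if $c^{[0]}=a$ and $B(c^{[i]},c^{[i+1]},w^{[i]})$ for all $i<n$. The last point $c^{[n]}$ of a run lies in $X$, so $R(p,c^{[n]})\neq\emptyset$. Hence it is true in $\MM$ that every run can be extended by one step. Being a run and extending a run are arithmetical notions. So $\SDC$ in $\MM$ yields a sequence of successively extending runs, and their union provides an element of $R''(p,a)$. \qed

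We also need a version of number uniformization for $\Pi^1_1$ relations.

\begin{lemma}\label{sel} Suppose $\MM\models\theta_1$, and let $S(p,n)$ be $\Sigma^1_1$. From any $p$ for which $\{n\mid\MM\models\neg S(p,n)\}$ is nonempty we can compute an element of this set.
\end{lemma}
\prf Work in $\MM$. Let $L_n$ be the Kleene-Brouwer ordering of the normal form tree of $S(p,n)$, so that $L_n$ is a well-order iff $\neg S(p,n)$. Return any $n$ such that
$$\forall m\,[S(p,m)\vee L_n\mbox{ embeds into }L_m].$$
This condition is $\Sigma^1_1$, and by $\theta_1$ some $n$ satisfies it. For every such $n$, the order $L_n$ embeds into a well-order, whence $\neg S(p,n)$. \qed

\section{Building a universe of names in $\BI$}

Sets will be named by elements of $A$ that code subsets of $A$. To obtain enough codes, use Theorem \ref{facts}(ii) to fix a second countable coded $\omega$-model $\NN\models\theta_0$ having $\MM$ as an element.

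Call a relation on $A$ {\em positive} if it is $\Sigma^1_1$-definable in $\NN$ with $\MM$ as the only function parameter. Every relation definable in $\MM$ is positive. For $\NN$, quantifiers over $A$ are number quantifiers. Hence positive relations are closed under $\wedge$, $\vee$ and {\em both} quantifiers over $A$. A universal $\Sigma^1_1$ formula gives a positive relation $U(k,p,a)$ such that every positive $P(p,a)$ is $U(k,p,a)$ for some number $k$.

Positive relations admit fixed points, by a diagonal argument due to Aczel \cite{aczel77}. Let $\Phi(a,Y)$ be built from positive relations and $Y$ by $\wedge$, $\vee$ and quantifiers over $A$. Choose $k$ such that $U(k,j,a)\leftrightarrow\Phi(a,U(j,j,\cdot))$ for all numbers $j$. Then $Y:=U(k,k,\cdot)$ is positive and satisfies $Y(a)\leftrightarrow\Phi(a,Y)$. Pairing gives simultaneous fixed points in several arguments.

\begin{definition}{\em
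For $\alpha=(k,l,p)$ with $k,l$ numbers, let $a\in^+\alpha$ mean $U(k,p,a)$ and let $a\in^-\alpha$ mean $U(l,p,a)$. Such an $\alpha$ is a {\em code} if for each $a$ exactly one of the two holds. We then put $|\alpha|:=\{a\mid a\in^+\alpha\}$ and call its elements the {\em entries} of $\alpha$. For an entry $i$ we write $i^*$ for $i_0$.

The class $\VV$ of {\em names} is the least class which contains every code $\alpha$ such that $i^*\in\VV$ for all $i\in|\alpha|$. The letters $\alpha,\beta,\gamma,\delta$ will range over $\VV$.
}\end{definition}

The clause defining $\VV$ is arithmetical in $\NN$, so Theorem \ref{facts}(iv) provides $\VV$ together with induction on $\VV$ for all formulae. An entry $i$ consists of a name $i^*$ for an element and some evidence $i_1$ for its membership.

A relation $P$ is {\em determinate} on a class $D$ if there are positive $P^+,P^-$ such that $P$, $P^+$ and $\neg P^-$ agree on $D$. Thus $a\in|\alpha|$ is determinate on $A\times\VV$, and relations definable in $\MM$ are determinate everywhere.

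\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] If $P$ is determinate on $D$ and $P'$ on $\{x\in D\mid P(x)\}$, then $\neg P$, $P\wedge P'$ and $P\to P'$ are determinate on $D$.
\item[(ii)] Let $P(p,a)$ be determinate on $D\times A$. Then $\forall aP$ and $\exists aP$ are determinate on $D$. Moreover, a total single-valued operation sends each $p\in D$ to a code whose entries are the $a$ with $P(p,a)$.
\end{itemize}
\end{lemma}
\prf (i): For negation exchange $P^+$ and $P^-$. For conjunction use $P^+\wedge P'^+$ and $P^-\vee P'^-$. Implication reduces to these.

(ii): For $\forall aP$ use $\forall aP^+$ and $\exists aP^-$, and dually for $\exists aP$. The operation is $p\mapsto(k,l,p)$, where $k$ and $l$ are indices of $P^+$ and $P^-$. \qed

\begin{lemma}\label{eq} There is a relation $e\in\sem{\alpha=\beta}$, determinate on $A\times\VV\times\VV$, such that
\begin{equation}\label{E}
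e\in\sem{\alpha=\beta}\;\leftrightarrow\;\forall i\in|\alpha|\;e_0\cdot i\dn\sem{i^*\in\beta}\;\wedge\;\forall j\in|\beta|\;e_1\cdot j\dn\sem{j^*\in\alpha},
\end{equation}
where $\sem{\gamma\in\delta}:=\{(j,r)\mid j\in|\delta|\wedge r\in\sem{\gamma=j^*}\}$.
\end{lemma}
\prf Write the right side of (\ref{E}), and also its negation, in negation normal form. Replace ``is an entry of'' by $\in^+$ and ``is not an entry of'' by $\in^-$. Replace $r\in\sem{\gamma=\delta}$ by $E^+(r,\gamma,\delta)$ and its negation by $E^-(r,\gamma,\delta)$. Let $E^+,E^-$ be a positive simultaneous fixed point of the two resulting formulae.

We show by induction on $\alpha$ that $E^+$ and $E^-$ are complementary at $(e,\alpha,\beta)$ and at $(e,\beta,\alpha)$, for all $e$ and all names $\beta$. Since $\alpha$ and $\beta$ are codes, $\in^+$ and $\in^-$ have their intended meanings. So the two formulae depend on $E^\pm$ only at triples $(r,i^*,j^*)$ and $(r,j^*,i^*)$ with $i\in|\alpha|$ and $j\in|\beta|$. There the induction hypothesis applies, and hence the two formulae are complementary. Thus $E^+$ is as required. \qed

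\section{Realizability}

Bounded quantifiers are taken as primitive, and $\neg\varphi$ abbreviates $\varphi\to\bot$.

\begin{definition}{\em
The class $\sem\varphi\subseteq A$ of realizers of a sentence with parameters in $\VV$ is given by Lemma \ref{eq}, by $\sem\bot:=\emptyset$, and by
\begin{align*}
\sem{\varphi\wedge\psi}&:=\{(d,e)\mid d\in\sem\varphi\wedge e\in\sem\psi\},\\
\sem{\varphi\vee\psi}&:=\{(0,d)\mid d\in\sem\varphi\}\cup\{(1,e)\mid e\in\sem\psi\},\\
\sem{\varphi\to\psi}&:=\{e\mid\forall d\in\sem\varphi\;\;e\cdot d\dn\sem\psi\},\\
\sem{\forall x\in\alpha\,\varphi(x)}&:=\{e\mid\forall i\in|\alpha|\;\;e\cdot i\dn\sem{\varphi(i^*)}\},\\
\sem{\exists x\in\alpha\,\varphi(x)}&:=\{(i,r)\mid i\in|\alpha|\wedge r\in\sem{\varphi(i^*)}\},\\
\sem{\forall x\,\varphi(x)}&:=\{e\mid\forall\alpha\in\VV\;\;e\cdot\alpha\dn\sem{\varphi(\alpha)}\},\\
\sem{\exists x\,\varphi(x)}&:=\{(\alpha,r)\mid\alpha\in\VV\wedge r\in\sem{\varphi(\alpha)}\}.
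\end{align*}
A formula is {\em realized} if its universal closure has a realizer.
}\end{definition}

Note that $\sem{\neg\varphi}$ is $A$ if $\sem\varphi=\emptyset$, and is empty otherwise. By Lemmas \ref{det} and \ref{eq}, for bounded $\varphi$ the relation $e\in\sem{\varphi(\vec\alpha)}$ is determinate for $e\in A$ and $\vec\alpha\in\VV$. Let $\un0$ be a name without entries.

\begin{lemma}\label{logic} Realizability is sound for intuitionistic logic with equality. Extensionality and the equivalences defining the bounded quantifiers are realized.
\end{lemma}
\prf By induction on a natural deduction, we compute a realizer of the conclusion from names for the free variables and realizers of the open assumptions. Superfluous variables receive the value $\un0$. The introduction rules for $\to$ and $\forall$ use $\Lambda$, and the others use pairing. In an elimination rule we pick one realizer $z$ of the major premise. We then apply it ($\to,\forall$), project it ($\wedge$), branch on $z_0$ and pass on $z_1$ ($\vee$), or pass on $z_0$ and $z_1$ ($\exists$). The rule for $\bot$ holds vacuously.

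By (\ref{E}), $\sem{\alpha=\beta}=\sem{\forall x\in\alpha\,(x\in\beta)\wedge\forall y\in\beta\,(y\in\alpha)}$. This gives Extensionality and symmetry. For reflexivity, Lemma \ref{rec} provides $\iota$ such that $\iota\cdot\alpha=\{(d,d)\}$, where
$$d:=\Lambda i.\,(\mbox{pick }r\in\iota\cdot i^*\mbox{ and return }(i,r)).$$
Induction on $\alpha$ shows $\iota\cdot\alpha\dn\sem{\alpha=\alpha}$. In particular, from $i\in|\alpha|$ we can compute a realizer of $i^*\in\alpha$.

For transitivity take $\tau$ such that $\tau\cdot(e,d)=\{(C(e_0,d_0),C(d_1,e_1))\}$, where
$$C(u,v):=\Lambda i.\,(\mbox{pick }(j,r)\in u\cdot i,\ (j',r')\in v\cdot j,\ q\in\tau\cdot(r,r')\mbox{ and return }(j',q)).$$
If $e\in\sem{\alpha=\beta}$ and $d\in\sem{\beta=\gamma}$, then $\tau\cdot(e,d)\dn\sem{\alpha=\gamma}$. This follows by induction on $\beta$, since in both components $j$ is an entry of $\beta$.

Substitution of equals in $x\in y$ follows from transitivity and (\ref{E}). For other formulae we use induction on the formula. Once substitution is available for $\varphi$, a realizer $(i,r)$ of $\gamma\in\alpha$ lets us pass between realizers of $\varphi(i^*)$ and of $\varphi(\gamma)$. Together with the realizers of $i^*\in\alpha$, this realizes the equivalence of $\forall x\in\alpha\,\varphi$ and $\exists x\in\alpha\,\varphi$ with their unbounded versions, and hence substitution for them. \qed

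\begin{theorem}\label{czf} Every axiom of $\CZF$ is realized.
\end{theorem}
\prf We specify names by listing their entries. In each case Lemma \ref{det} supplies a code, as a single-valued operation of the data. The code is a name because the first components of its entries are names.

{\em Pairing and Union.} Let $\mathrm{pr}(\alpha,\beta)$ have the entries $(\alpha,0)$ and $(\beta,1)$. For the union of $\alpha$ take the entries $(j^*,i,j)$ with $i\in|\alpha|$ and $j\in|i^*|$. In both cases an entry displays the reason for its membership and can be computed from that reason. This realizes the two inclusions required.

{\em Bounded Separation.} Let $\gamma$ have the entries $(i^*,i,r)$ with $i\in|\alpha|$ and $r\in\sem{\varphi(i^*)}$. Reading off $i$ and $r$ realizes $\forall x\in\gamma\,(x\in\alpha\wedge\varphi(x))$. Forming the entry from $i$ and $r$ realizes $\forall x\in\alpha\,(\varphi(x)\to x\in\gamma)$.

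{\em Infinity.} Let $\alpha'$ have the entries of $\alpha$ together with $(\alpha,0)$. By testing whether an entry equals $(\alpha,0)$, we compute from $\alpha$ a realizer of $\alpha'=\alpha\cup\{\alpha\}$. Put $\un{n+1}:=\un n'$. By Lemma \ref{choice}(ii), $n\mapsto\un n$ is an operation. Let $\un\omega$ have the entries $(\un n,n)$. An entry tells us whether $n=0$, and lets us compute the next entry and, if $n>0$, the previous one. This realizes
$$\forall x\,[x\in\un\omega\leftrightarrow x=\emptyset\vee\exists y\in\un\omega\;x=y\cup\{y\}].$$

{\em Set Induction.} Let $e$ realize $\forall x\,[\forall y\in x\,\varphi(y)\to\varphi(x)]$. By Lemma \ref{rec} there is $c$, independent of $e$, such that $c\cdot(e,\alpha)$ is given by: pick $u\in e\cdot\alpha$ and return an element of $u\cdot\Lambda i.\,c\cdot(e,i^*)$. Induction on $\alpha$ shows $c\cdot(e,\alpha)\dn\sem{\varphi(\alpha)}$.

{\em Strong Collection.} Let $e$ realize $\forall x\in\alpha\,\exists y\,\varphi(x,y)$. Let $\beta$ have as entries {\em all} $(\gamma,i,r)$ with $i\in|\alpha|$ and $(\gamma,r)\in e\cdot i$. To realize $\forall x\in\alpha\,\exists y\in\beta\,\varphi$, given $i$ pick $(\gamma,r)\in e\cdot i$ and return $((\gamma,i,r),r)$. To realize $\forall y\in\beta\,\exists x\in\alpha\,\varphi$, send $(\gamma,i,r)$ to $(i,r)$.

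{\em Subset Collection.} Given $\alpha$ and $\beta$, let $P(e)$ be the determinate condition $\forall i\in|\alpha|\;\forall z\in e\cdot i\;\;z_0\in|\beta|$. For $e$ satisfying $P$, let $\delta(e)$ have the entries $(j^*,i,r)$ with $i\in|\alpha|$ and $(j,r)\in e\cdot i$. Let $\gamma$ have the entries $(\delta(e),e)$ with $P(e)$. Then $\gamma$ depends only on $\alpha$ and $\beta$. Suppose that $e$ realizes $\forall x\in\alpha\,\exists y\in\beta\,\varphi(x,y,\eta)$ for some name $\eta$. Then $P(e)$ holds, so we can compute the entry $(\delta(e),e)$ of $\gamma$. Realizers of $\forall x\in\alpha\,\exists y\in\delta(e)\,\varphi$ and $\forall y\in\delta(e)\,\exists x\in\alpha\,\varphi$ are obtained as for Strong Collection. \qed

Put $\mathrm{op}(\alpha,\beta):=\mathrm{pr}(\mathrm{pr}(\alpha,\alpha),\mathrm{pr}(\alpha,\beta))$, a name for the ordered pair. If all $c^{[n]}$ are names, let $\fn(c)$ have the entries $(\mathrm{op}(\un n,c^{[n]}),n)$. For $a\in A$ let $\hat a:=\fn(c)$, where $c^{[n]}=\un{a(n)}$. By Lemma \ref{choice}(i), $\hat a$ can be computed from $a$.

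\begin{lemma}\label{fun}
\begin{itemize}
\item[(i)] If $\un n=\un m$ is realized, then $n=m$.
\item[(ii)] From $c$ as above and $n$ we can compute realizers of ``$\fn(c)$ is a function with domain $\un\omega$'' and of $\fn(c)(\un n)=c^{[n]}$. In particular we can compute realizers of $\hat a:\un\omega\to\un\omega$ and of $\hat a(\un n)=\un{a(n)}$.
\item[(iii)] From $\gamma$ and a realizer of $\gamma:\un\omega\to\un\omega$ we can compute a pair $(a,r)$ with $r\in\sem{\gamma=\hat a}$.
\end{itemize}
\end{lemma}
\prf (i): If $m<n$, then $\un m\in\un n$ is realized, and $\CZF$ proves $\forall x\;x\notin x$.

(ii): The entries of $\fn(c)$ and of $\un\omega$ correspond through their tags $n$. This gives everything but single-valuedness. For that, given entries with tags $n$ and $m$, we must realize that the two pairs are equal if their first coordinates are. If $n=m$, use $\iota$. If $n\ne m$, the premise has no realizer, by (i).

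(iii): From $n$ we can compute a pair $(m,q)$ with $q\in\sem{\mathrm{op}(\un n,\un m)\in\gamma}$. Use Lemma \ref{choice}(i) to pick a sequence of such pairs, and let $a(n)$ be the first component of the $n$-th. The second components yield a realizer of $\hat a\subseteq\gamma$. Both sets are realizably functions with domain $\un\omega$, so we obtain a realizer of $\gamma=\hat a$. \qed

\begin{theorem}\label{rdc} $\RDC$ is realized.
\end{theorem}
\prf We are given realizers $e$ of $\forall x[\varphi(x)\to\exists y(\varphi(y)\wedge\psi(x,y))]$ and $r$ of $\varphi(\alpha)$. We need a function $u$ on $\omega$ with $u(0)=\alpha$ and $\forall n\,[\varphi(u(n))\wedge\psi(u(n),u(n+1))]$.

Let $X:=\{(\beta,q,w)\mid\beta\in\VV,\ q\in\sem{\varphi(\beta)},\ w\in A\}$. On input $(\beta,q,w)\in X$, pick $d\in e\cdot\beta$ and return an element of $d\cdot q$. This operation has values, and each is a triple $(\gamma,q',w')\in X$ with $w'\in\sem{\psi(\beta,\gamma)}$. By Lemma \ref{choice}(ii) we can compute an infinite chain $(\beta^n,q^n,w^n)$ starting at $(\alpha,r,0)$. Let $c^{[n]}:=\beta^n$ and take $\fn(c)$ for $u$. Since $q^n$ realizes $\varphi(\beta^n)$ and $w^{n+1}$ realizes $\psi(\beta^n,\beta^{n+1})$, Lemma \ref{fun}(ii) gives the required realizer. \qed

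\section{Realizing the principles for Baire space}

We first eliminate the set-theoretic coding of numbers and functions. A {\em mixed formula} is built like an $\LL$ formula, but may contain additional atoms $\varphi(\vec t,\vec f\,)$, where $\varphi$ is set-theoretic and may have names as further parameters. For a mixed sentence $F$ with parameters from $\omega$ and $A$, define $[F]\subseteq A$ as follows. For an equation, $[F]$ is $A$ if it is true and $\emptyset$ otherwise. For an additional atom, $[F]$ is the class of its realizers after each term is replaced by $\un v$, where $v$ is its value, and each function $a$ by $\hat a$. Connectives are treated as before, and
$$[\forall fF(f)]:=\{e\mid\forall a\in A\;\;e\cdot a\dn[F(a)]\},\qquad[\exists fF(f)]:=\{(a,r)\mid r\in[F(a)]\}.$$
Number quantifiers are treated likewise, with numbers in place of $a$. Let $\hat F$ be the set-theoretic reading of $F$, with parameters $n$ and $a$ replaced by $\un n$ and $\hat a$.

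\begin{lemma}\label{transfer} For each mixed formula $F$, given its parameters, we can compute an element of $\sem{\hat F}$ from an element of $[F]$, and conversely.
\end{lemma}
\prf If a term $t$ has value $v$, we can compute a realizer of $\hat t=\un v$ from its parameters. This follows by induction on $t$. For function application use Lemma \ref{fun}(ii). For a symbol defined by recursion, the recursion equations are provable in $\CZF$ and hence realized, and we follow them using Lemma \ref{rec}(ii). Together with Lemma \ref{fun}(i) and substitution of equals, this settles the atoms.

We continue by induction on $F$, for both directions at once. The connectives are immediate. Let $e\in[\forall fG(f)]$. Given $\gamma$ and a realizer of $\gamma:\un\omega\to\un\omega$, pick $(a,r)$ by Lemma \ref{fun}(iii), pick an element of $e\cdot a$, convert it into a realizer of $\hat G(\hat a)$, and use $r$ to substitute $\gamma$ for $\hat a$. Conversely, given $a$, instantiate the set-theoretic quantifier by $\hat a$, using Lemma \ref{fun}(ii), and convert back. For $\exists f$, a witness $a$ is turned into $\hat a$, and a witness $\gamma$ into some $a$ by Lemma \ref{fun}(iii). Number quantifiers are treated in the same way, since a realizer of $\gamma\in\un\omega$ displays a number $n$ and a realizer of $\gamma=\un n$. \qed

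\begin{definition}{\em
$\Gamma_0$ is the least class of $\LL$ formulae which contains the arithmetical and the $\Sigma^1_1$ formulae and is closed under $\wedge$, $\to$ and universal quantifiers. $\Gamma$ is the least class which includes $\Gamma_0$, is closed under $\wedge$, $\vee$ and all quantifiers, and contains $G\to F$ whenever $G\in\Gamma_0$ and $F\in\Gamma$.
}\end{definition}

Thus $\Gamma_0$ contains all $\Pi^1_2$ formulae and the G\"odel-Gentzen negative translation $F^{\mathrm g}$ of every $\LL$ formula $F$. The class $\Gamma$ also contains all prenex formulae.

\begin{lemma}\label{truth}
\begin{itemize}
\item[(i)] For $F\in\Gamma_0$, we can compute an element of $[F]$ from any parameters for which $\MM\models F$.
\item[(ii)] For $F\in\Gamma$, if $[F]\ne\emptyset$ then $\MM\models F$.
\end{itemize}
\end{lemma}
\prf We use simultaneous induction on $F$.

(i): Return $0$ for an equation, use pairing for $\wedge$, and use $\Lambda$ for $\forall$. For $G\to H$ return $\Lambda d.R(p)$, where $R$ is the operation for $H$ and $p$ lists the parameters. If $d\in[G]$, then $G$ holds in $\MM$ by (ii). So $H$ holds as well, and $R(p)\dn[H]$. In a formula of $\Gamma_0$, $\vee$ and $\exists$ are applied only to arithmetical formulae. Hence an operation can pick a true disjunct or a witness and then proceed by the induction hypothesis.

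(ii): Only $G\to H$ needs comment. If $\MM\models G$, then $[G]\neq\emptyset$ by (i). So $[H]\ne\emptyset$, and $\MM\models H$. \qed

\begin{theorem}\label{princ}
\begin{itemize}
\item[(i)] $\LPO$ and $\DNE(\exists f)$ are realized.
\item[(ii)] If $\MM\models\theta_1$, then $\DNE(\exists n\forall f)$ and $\FAN$ are realized.
\item[(iii)] For each instance of $\BID$ there is a theorem $\theta$ of $\BI$ such that the instance is realized whenever $\MM\models\theta$.
\end{itemize}
\end{theorem}
\prf By Lemma \ref{transfer} we may work with $[\,\cdot\,]$.

(i): $\LPO$ belongs to $\Gamma_0$ and holds in $\MM$, so Lemma \ref{truth} applies. For $\DNE(\exists f)$, let $d\in[\forall f(\varphi\vee\neg\varphi)]$ and suppose $[\neg\neg\exists f\varphi]\ne\emptyset$. Return any pair $(a,r)$ with $(0,r)\in d\cdot a$. Each such pair lies in $[\exists f\varphi]$. There is one, because $[\varphi(a)]\ne\emptyset$ for some $a$, and then every element of the nonempty set $d\cdot a$ has the form $(0,r)$.

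(ii): Let $d\in[\forall n\forall f(\varphi\vee\neg\varphi)]$ and put $D(n,a):=\bigcup_{u\in d\cdot n}u\cdot a$. Let $S(d,n)$ be the $\Sigma^1_1$ condition $\exists a\exists r\;(1,r)\in D(n,a)$. It fails iff $[\varphi(n,a)]\ne\emptyset$ for all $a$. If $[\neg\neg\exists n\forall f\varphi]\ne\emptyset$, it therefore fails for some $n$. Pick such an $n$ by Lemma \ref{sel}, and return
$$(n,\;\Lambda a.\,(\mbox{pick }z\in D(n,a)\mbox{ and return }z_1))\in[\exists n\forall f\varphi].$$

For $\FAN$ we adapt the proof of Cousin's lemma for Borel functions in \cite{BDG}. Let $e$ realize the premise. By Lemma \ref{truth}(i), applied to ``$f$ is binary'', there is an operation $R$ such that $R(e,a)\dn[\exists n\,\varphi(\bar an)]$ for every binary $a\in A$. Define an operation $W$ by
$$W(e,s):=\{r\mid\exists a\exists n\,(a\mbox{ is binary}\wedge s=\bar an\wedge(n,r)\in R(e,a))\}.$$
Then $W(e,s)\subseteq[\varphi(s)]$. Call $s$ {\em good} if $W(e,s)\ne\emptyset$. Every binary $a\in A$ has a good initial segment. For binary $s$, let $C(s)$ say that for some $m\ge\mathrm{lh}\,s$ every binary extension of $s$ of length $m$ has a good initial segment. This is $\Sigma^1_1$ in $\MM$. It holds for good $s$, and $C(s*0)\wedge C(s*1)$ implies $C(s)$.

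We claim that $C(\langle\rangle)$ holds. Otherwise $\langle\rangle$ belongs to $X:=\{s\mid s\mbox{ is binary}\wedge\neg C(s)\}$. Lemma \ref{sel}, applied to $n>1\vee C(s*n)$, lets us compute from each $s\in X$ a one-step extension in $X$. By Lemma \ref{choice}(ii) there is a binary $a\in A$ all of whose initial segments are in $X$. None of them is good, a contradiction.

Now pick $m$ such that every binary sequence of length $m$ has a good initial segment. This is a $\Sigma^1_1$ condition, and by the claim it can be met. Given a binary $a$, pick a pair $(n,r)$ with $n\le m$ and $r\in W(e,\bar an)$. Abstracting over $a$ with $\Lambda$ and pairing with $m$ yields a realizer of the conclusion.

(iii): Suppose that the three premises of the instance for $F$ are realized, the second by $d$ and the third by $e$. By Lemma \ref{truth}(ii), $\MM\models\forall f\exists n\,g(\bar fn)=0$. Put $p:=(g,d,e)$. By Lemma \ref{rec} there is $c$, independent of $p$, such that $c\cdot(p,s)$ is given by the following instructions.
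\begin{itemize}
\item If $g(s)=0$, pick $u\in d\cdot s$ and return an element of $u\cdot0$.
\item Otherwise pick $u\in e\cdot s$ and return an element of $u\cdot\Lambda n.\,c\cdot(p,s*n)$.
\end{itemize}
Let $G(s)$ be the statement $c\cdot(p,s)\dn[F(s)]$. Then $g(s)=0$ implies $G(s)$, and $\forall nG(s*n)$ implies $G(s)$. As $F$ is an $\LL$ formula, the definition of $[F(s)]$ mentions neither $\VV$ nor $\NN$. So $G$ is defined {\em in $\MM$} by an $\LL$ formula which depends only on $F$, with $c$ and $p$ among its parameters. Let $\theta$ be the universal closure of the instance of $\BID$ for that formula. It is a theorem of $\BI$ by Lemma \ref{bid}. If $\MM\models\theta$, then $c\cdot(p,\langle\rangle)\dn[F(\langle\rangle)]$, as required. \qed

\section{Proof-theoretic strength}

In $\CZF$ a decidable property of numbers has a characteristic function, by Strong Collection. Hence under $\LPO$ decidable formulae are closed under number quantifiers.

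\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Every sentence of $\Gamma$ provable in $\TT$ is provable in $\BI$.
\item[(ii)] $\TT$ and $\BI$ prove the same sentences of $\Gamma_0$. In particular they have the same $\Pi^1_2$ theorems, and for every $\LL$ sentence $F$ we have $\BI\vdash F$ iff $\TT\vdash F^{\mathrm g}$.
\item[(iii)] $\TT$ has the same proof-theoretic strength and the same $\Pi^0_2$ theorems as $\CZF$.
\end{itemize}
\end{theorem}
\prf (i): Fix a proof of $F\in\Gamma$ in $\TT$. Let $\theta$ be the conjunction of $\theta_0$, $\theta_1$ and the sentences which Theorem \ref{princ}(iii) assigns to the finitely many instances of $\BID$ in the proof. Then $\BI\vdash\theta$.

Argue in $\BI$ and assume $\neg F$. By Theorem \ref{facts}(ii) there is a countable coded $\omega$-model $\MM\models\theta\wedge\neg F$. Carry out Sections 3--6 over $\MM$. All axioms used in the proof are realized, by Theorems \ref{czf}, \ref{rdc} and \ref{princ}. So $F$ is realized, by Lemma \ref{logic}. Lemmas \ref{transfer} and \ref{truth}(ii) give $\MM\models F$, a contradiction. This transformation of proofs is primitive recursive.

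(ii): One direction is (i). For the other we use the negative translation, as Solovay did for intuitionistic analysis (see \cite{Mo}). In $\CZF+\LPO$ arithmetical formulae are decidable, and so equivalent to their translations. It follows that the translated axioms of $\ACA$ are provable there, and that the translation of an instance of $\BID$ is equivalent to another instance. By Lemma \ref{bid},
\begin{equation}\label{neg}
\BI\vdash F\quad\mbox{implies}\quad\CZF+\LPO+\BID\vdash F^{\mathrm g}.
\end{equation}
By $\DNE(\exists f)$, $\TT$ proves $F\leftrightarrow F^{\mathrm g}$ for $\Sigma^1_1$ formulae $F$, and hence for all $F\in\Gamma_0$.

(iii): This follows from (i), Theorem \ref{facts}(i) and $\CZF\subseteq\TT$. \qed

\begin{theorem}\label{dich} Let $Q$ be a prefix.
\begin{itemize}
\item[(i)] If $Q$ is tame, then $\TT$ proves $\DNE(Q)$.
\item[(ii)] If $Q$ is wild, then $\CZF+\DNE(Q)$ proves every theorem of full classical second order arithmetic, and hence the consistency of $\CZF$.
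\end{itemize}
\end{theorem}
\prf (i): Since $\neg\neg\forall x\,\psi$ implies $\forall x\,\neg\neg\psi$, we may delete the initial universal block. So assume that all function quantifiers of $Q$ are of one kind, and let $\varphi$ be decidable. Recall that $\RDC$ implies countable choice.

Suppose they are existential. Up to equivalence, the formulae $\exists f\psi$ with $\psi$ decidable are closed under existential quantifiers, by pairing. They are closed under $\forall n$, since countable choice gives $\forall n\exists f\,\psi(n,f)\leftrightarrow\exists f\forall n\,\psi(n,f^{[n]})$. So $Q\varphi$ is equivalent to such a formula, and $\DNE(\exists f)$ applies.

Suppose they are universal. A formula $\forall f\psi$ with $\psi$ decidable follows from its double negation, and such formulae are closed under universal quantifiers. It suffices to show closure under $\exists n$, which follows from
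$$\exists n\forall f\,\psi(n,f)\leftrightarrow\forall f\exists n\,\psi(n,f^{[n]}).$$
Here ``$\to$'' is clear. Assume the right side, and suppose that the left side is false. By $\DNE(\exists f)$ we get $\forall n\exists f\,\neg\psi(n,f)$. Countable choice gives $f$ with $\forall n\,\neg\psi(n,f^{[n]})$, a contradiction. Thus the double negation of the left side holds, and $\DNE(\exists n\forall f)$ applies.

(ii): After its initial universal block, $Q$ begins with an existential quantifier. If no $\exists f$ precedes a $\forall g$, this must be a number quantifier. So $Q$ has a subsequence $\exists f\forall g$ or a subsequence $\exists n\forall g\exists f$. Given a decidable $\psi(f)$, let $\varphi$ be, respectively,
$$\psi(f)\vee\neg\psi(g)\qquad\mbox{or}\qquad(n=0\wedge\neg\psi(g))\vee(n\ne0\wedge\psi(f)),$$
the other quantifiers being vacuous. In both cases $\varphi$ is decidable and $Q\varphi$ is equivalent to $\exists f\psi\vee\forall f\neg\psi$. The double negation of this disjunction is intuitionistically valid, so $\DNE(Q)$ proves it. Hence decidable formulae are closed under function quantifiers, and therefore also under number quantifiers. Thus every $\LL$ formula is decidable and has a characteristic function, which gives classical logic and full comprehension for $\LL$.

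Already $\Pi^1_1$ comprehension proves the consistency of $\BI$ \cite[\S VII.2]{SOSA}. By the proof of Theorem \ref{main}(i), it proves that of $\CZF$. \qed

It remains to check that $\TT$ goes beyond the theory of \cite{R14}.

\begin{theorem}\label{proper} $\CZF+\RDC+\LPO+\DNE(\exists f)$ proves none of the following: arithmetical transfinite recursion, $\DNE(\exists n\forall f)$, $\FAN$, $\BID$.
\end{theorem}
\prf We reason in ordinary mathematics. The hyperarithmetical functions form an $\omega$-model $\mathrm{HYP}$ of $\theta_0$ in which $\ATR$ fails \cite[\S\S V.2, VIII.4]{SOSA}. By \cite[Theorem V.5.1]{SOSA}, some instance of $\Sigma^1_1$ separation,
\begin{equation}\label{sep}
\forall n\,\neg(S(n,0)\wedge S(n,1))\to\exists g\forall n\,(g(n)\le1\wedge\neg S(n,g(n))),
\end{equation}
fails in it, where $S(n,i)$ is $\exists fB(n,i,f)$ with $B$ arithmetical. Let $\MM$ code $\mathrm{HYP}$. The theory in question is realized over $\MM$, as this requires only $\theta_0$. So all its theorems in $\Gamma$ hold in $\mathrm{HYP}$. This excludes arithmetical transfinite recursion and (\ref{sep}), which belong to $\Gamma$.

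$\DNE(\exists n\forall f)$ would prove (\ref{sep}). Indeed, the premise gives $\neg\neg\exists i\forall f\,(i\le1\wedge\neg B(n,i,f))$ for each $n$, and after removing the double negation we apply countable choice. By (\ref{neg}), $\BID$ would prove the negative translation of (\ref{sep}), which is also in $\Gamma$ and false in $\mathrm{HYP}$.

For $\FAN$ we use a compactness argument in the manner of \cite{NS}. Let $\varphi(s)$ be $(\exists n<\mathrm{lh}\,s)\,S(n,s(n))$. This instance of $\FAN$ belongs to $\Gamma$ after existential quantifiers are interchanged. Take parameters for which (\ref{sep}) fails in $\mathrm{HYP}$. There, every binary function has an initial segment satisfying $\varphi$. But by the premise of (\ref{sep}) there are arbitrarily long binary sequences with no such initial segment. So the instance fails in $\mathrm{HYP}$. \qed

\begin{remark}{\em
Two further restrictions in Theorem \ref{main} are necessary. First, decidable bar induction cannot be admitted for all set-theoretic formulae, since over $\CZF$ it then proves the consistency of $\CZF$ (see \cite{R05}). Second, $\Pi^1_2$ cannot be replaced by $\Pi^1_3$. Let $\exists gB(f,n,g)$ be a universal $\Sigma^1_1$ formula. The sentence $\forall f\forall n\exists g\forall h\,[B(f,n,g)\vee\neg B(f,n,h)]$ is classically valid. If $\TT$ proved it, then by countable choice and Theorem \ref{main}(i), $\BI$ would prove $\forall f\exists g\forall n\forall h\,[B(f,n,g^{[n]})\vee\neg B(f,n,h)]$. This implies $\Pi^1_1$ comprehension, and hence the consistency of $\BI$.

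We do not know whether Theorem \ref{dich} has an analogue for quantifiers of all finite types.
}\end{remark}

\end{document}
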